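\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}
\title{Monotonicity of sharp Sobolev constants and\\ Hardy--Sobolev inequalities in non-convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On an arbitrary weighted Riemannian manifold, the exact constant in the $L_p$ Sobolev inequality divided by its Euclidean value is shown to be monotone in $p$. Thus the sharp Euclidean inequality for one exponent implies the sharp inequality for all larger exponents. The classical case is the one where the first exponent is $1$. We prove a second monotonicity of this kind in the Lorentz scale.

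For the Neumann problem in a cone these results describe both attainability and symmetry breaking. In a smooth cone the Sobolev constant is attained for all $p$ if and only if the solid angle is at most that of a half-space; otherwise it is attained below a critical exponent and is not attained above it. In every Lipschitz cone a single monotone curve separates the parameters for which the Talenti--Bliss function minimizes the Hardy--Sobolev quotient from those for which it does not.
\end{abstract}

\section{Introduction}

Fix $n\geqslant2$ and a domain $D\subset\mathbb S^{n-1}$ with strictly Lipschitz boundary. We write $\Sigma_D$ for the open cone over $D$ and $r=|x|$. For $1<p<n$, $0<\sigma\leqslant1$ and $q=\frac{np}{n-\sigma p}$, the exact constant in the Hardy--Sobolev inequality is
\begin{equation}\label{eq:HS}
S(p,\sigma)=\inf_{u\in\mathcal D_p(\Sigma_D)\setminus\{0\}}\frac{\|\nabla u\|_{p,\Sigma_D}}{\|r^{\sigma-1}u\|_{q,\Sigma_D}}.
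\end{equation}
The space $\mathcal D_p(\Sigma_D)$ consists of the functions for which both norms are finite, and no boundary condition is imposed. It is independent of $\sigma$, and Lipschitz functions vanishing near the vertex and near infinity are dense in it.

By the theorem of Bliss \cite{Bliss}, the infimum $S_{\rad}(p,\sigma)$ over radial functions is attained exactly at the multiples and dilations of the Talenti--Bliss function
\[
w(r)=\Big(1+r^{\frac{n-p}{b(p-1)}}\Big)^{-b},\qquad b=\frac p{q-p}.
\]
There are two basic questions about \eqref{eq:HS}: whether the infimum is attained, and whether it equals $S_{\rad}(p,\sigma)$.

For $\sigma=1$ the function $w$ is a minimizer in the whole space \cite{Aubin,Talenti} and in convex cones \cite{LPT,CFR}. In \cite{ClappPacella,CPP} non-radial minimizers were found in non-convex cones for $p=2$, $\sigma=1$.

In \cite{NR} Nazarov and Rastegaev treated all $p$ and $\sigma$. They showed that \eqref{eq:HS} is attained for $\sigma<1$. For $\sigma=1$ and smooth $D$ they proved attainability in two cases: when $|D|<|\mathbb S^{n-1}_+|$, and when $p\leqslant\frac{n+1}2$ and $\partial D$ has a point of positive mean curvature. They also showed that $w$ is unstable if the first Neumann eigenvalue $\lambda_1(D)$ is below an explicit bound. These are sufficient conditions, obtained from test functions. Little is known in the opposite direction for non-convex cones; see the discussion in \cite{APPP}.

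More is known for the Caffarelli--Kohn--Nirenberg inequalities in $\mathbb R^n$. For $p=2$ a curve bounding the symmetry region was obtained in \cite{DELT} and identified in \cite{DEL}. In \cite{FLZ} the region was recently found for all $p$, by proving a weighted isoperimetric inequality and applying rearrangement.

The last argument is an instance of the classical passage from a sharp inequality with $p=1$ to sharp inequalities with $p>1$. It is of no use when the sharp isoperimetric inequality fails. A Sobolev inequality with exponent $p_1>1$ is also known to imply those with exponents $p_2>p_1$, by substituting powers of $u$ (see \cite{BCLS}), but this loses the exact constant.

Our main result, Theorem~\ref{th:p}, is that nothing need be lost. Let $S_p(X)$ be the exact Sobolev constant of any weighted manifold $X$ with dimension parameter $N$, and let $\bs_p$ be the constant for radial functions in dimension $N$. Then
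\[
\frac{S_{p_1}(X)}{\bs_{p_1}}\leqslant\frac{S_{p_2}(X)}{\bs_{p_2}}\qquad\text{for }1\leqslant p_1<p_2<N.
\]
No assumption on curvature, completeness or volume growth is needed. As far as we know, this is new for every $p_1>1$. It may be compared with the Aizenman--Lieb monotonicity of Lieb--Thirring constants \cite{AL}. Theorem~\ref{th:q} is a similar statement for the second Lorentz exponent.

For cones we deduce that the answer to each of the two questions is governed by a single threshold (Theorems~\ref{th:att} and~\ref{th:sym}). We bound these thresholds but do not compute them, and we do not decide attainability at the critical exponent itself.

The proof differentiates the exact constant with respect to the exponent. The derivative is expressed through the relative entropy of $|\nabla u|^p$ with respect to $u^q$ for a minimizer $u$, and we show that this entropy is smallest in the Euclidean case. For this purpose we test the inequality on a one-parameter family of functions of $u$ and obtain a differential inequality in the parameter. That device goes back to Herbst's argument and to \cite{BL,Ledoux}, where it is applied to Lipschitz or distance functions. Here it is applied to the minimizer, and the Euler--Lagrange equation takes the place of the gradient bound.

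We write $p'=\frac p{p-1}$ and $\omega=|\mathbb S^{n-1}_+|$. Inessential positive constants are denoted by $C$ and $c$.

Sect.~2 contains the two monotonicity theorems. Attainability is studied in Sect.~3 and symmetry breaking in Sect.~4. A capacitary estimate needed in Sect.~3 is proved in the Appendix.

\section{Monotonicity of the exact constant}

\subsection{The distribution of a minimizer}

In this subsection $1<p<q<\infty$ are arbitrary, and
\[
m=\frac{pq}{q-p},\qquad b=\frac mq,\qquad d=\frac m{p'},\qquad\text{so that}\quad m=p(b+1)=b+d+1.
\]
Let $P_1,P_2$ be probability measures on the half-line $u>0$, with $P_1$ absolutely continuous. We call them an \emph{extremal pair} if
\begin{equation}\label{eq:pair}
\int|\Phi'(u)|^p\,dP_1\geqslant\Big(\int\Big|\frac{\Phi(u)}u\Big|^q dP_2\Big)^{p/q}
\end{equation}
for all Lipschitz $\Phi$ with $\Phi(0)=0$. In the applications, $P_1$ and $P_2$ will be the distributions of a minimizer $u$ under the normalized measures $|\nabla u|^p$ and $u^q$. Property \eqref{eq:pair} is preserved by the rescaling $u\mapsto\lambda u$. Put
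\[
z=u^{1/b},\qquad F_i(\tau)=\int(1+\tau z)^{-m}\,dP_i,\quad i=1,2.
\]

\begin{lemma}\label{lem:ode}
Let $P_1,P_2$ be an extremal pair. Then $P_1$ is the law of the product of two independent random variables, one with law $P_2$ and one uniform on $(0,1)$. The essential supremum $z_*$ of $z$ is finite and is the same for both measures. For $\tau>-1/z_*$ we have
\begin{equation}\label{eq:ode}
F_2=F_1+\frac\tau bF_1'\leqslant F_1^{1+1/b},\qquad F_1(\tau)=\big(1+\tau\gamma(\tau)\big)^{-b},
\end{equation}
where $\gamma$ is smooth, $\gamma\geqslant z_*$ and $0\leqslant\gamma'(\tau)\leqslant\tau^{-2}$.
\end{lemma}

\begin{proof}
Equality holds in \eqref{eq:pair} for $\Phi(u)=u$. The first variation gives
\begin{equation}\label{eq:EL}
\int\Psi'(u)\,dP_1=\int\frac{\Psi(u)}u\,dP_2
\end{equation}
for all Lipschitz $\Psi$ with $\Psi(0)=0$. This is the first assertion.

Let $y(k)=P_1(u>k)$. By \eqref{eq:EL} we have $y(k)=\int(1-k/u)_+\,dP_2$, and hence $y-ky'=P_2(u>k)$ a.e. The H\"older inequality and \eqref{eq:pair} with $\Phi=(u-k)_+$ give
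\[
y\leqslant\Big(\int(1-k/u)_+^q\,dP_2\Big)^{1/q}P_2(u>k)^{1/q'}\leqslant y^{1/p}(y-ky')^{1/q'}.
\]
So $-ky'\geqslant y^{q'/p'}-y$ wherever $y>0$. Since $q'/p'=1-\frac1{m-b}$, we get
\[
-k\big(y^{1/(m-b)}\big)'\geqslant c\qquad\text{wherever }0<y<\tfrac12.
\]
Therefore $y$ first vanishes at a finite point $u_*=z_*^b$, and $y(k)\geqslant c(u_*-k)^{m-b}$ for $k$ slightly below $u_*$. If $\varepsilon=1+\tau z_*$ is small, then $1+\tau z\leqslant2\varepsilon$ for $z\geqslant(1-\varepsilon)z_*$. Thus $F_1(\tau)\geqslant c\varepsilon^{-b}\to\infty$ as $\tau\downarrow-1/z_*$.

Now take, on $[0,u_*]$,
\begin{equation}\label{eq:Phi}
\Phi(u)=u(1+\tau z)^{-b},\qquad \Phi'(u)=(1+\tau z)^{-b-1}.
\end{equation}
Then \eqref{eq:pair} reads $F_2\leqslant F_1^{q/p}=F_1^{1+1/b}$. Identity \eqref{eq:EL} with $\Psi=u(1+\tau z)^{-m}$ reads $F_2=F_1+\frac\tau bF_1'$.

For $Y=F_1^{-1/b}$ these two relations give
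\[
Y-\tau Y'=F_2F_1^{-1-1/b}\in[0,1].
\]
Since $Y(0)=1$, the function $\gamma=(Y-1)/\tau$ is smooth, and $\tau^2\gamma'=1-(Y-\tau Y')\in[0,1]$. Finally, as $\tau\downarrow-1/z_*$ we have $Y\to0$, that is, $\gamma\to z_*$.
\end{proof}

We compare an extremal pair with the measures $P_1^0$, $P_2^0$, $P_3^0$ under which $z$ has the beta distribution with parameters $(b,d+1)$, $(b+1,d)$, $(b+1,d+1)$, respectively. Euler's integral gives, for $\tau>-1$,
\begin{gather*}
F_1^0(\tau)=(1+\tau)^{-b},\\
F_2^0(\tau)=\int(1+\tau z)^{-m-1}dP_3^0=(1+\tau)^{-b-1}.
\end{gather*}
Thus the model case corresponds to $\gamma\equiv1$, and $F_2^0=F_1^0+\frac\tau b(F_1^0)'$. We set
\[
\xi=\frac{dP_1^0}{dP_2^0}=\frac bd\cdot\frac{1-z}z,\qquad K_0=\int\log\xi\,dP_1^0 .
\]
We also write $P_3^0=f_3^0\,\frac{du}u$, so that $f_3^0=Cz^{b+1}(1-z)^d$.

\begin{lemma}\label{lem:ent}
Let $P_1,P_2$ be an extremal pair.

1. After a suitable rescaling, $z_*\leqslant1$ and
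\begin{equation}\label{eq:ent1}
\int\log\xi\,dP_1+1-\int\xi\,dP_2\geqslant K_0 .
\end{equation}
All integrals are finite, and equality implies $P_1=P_1^0$, $P_2=P_2^0$.

2. Let $P_3=f_3\frac{du}u$ be a probability measure on $(0,u_*]$ such that $\int(1+\tau z)^{-m-1}dP_3=F_2(\tau)$ for $\tau>-1/z_*$. Then
\begin{equation}\label{eq:ent2}
\int f_3\log f_3\,\frac{du}u\geqslant\int f_3^0\log f_3^0\,\frac{du}u .
\end{equation}
\end{lemma}

\begin{proof}
For $l>0$ and $0<z<1$ we have
\begin{align}
-\log z&=\int_0^\infty\big[(1+\tau z)^{-l}-(1+\tau)^{-l}\big]\frac{d\tau}\tau,\label{eq:log1}\\
-\log(1-z)&=\int_0^1\big[(1-\tau z)^{-l}-1\big](1-\tau)^{l-1}\frac{d\tau}\tau.\label{eq:log2}
\end{align}
The first formula is Frullani's integral, and the second follows by expansion in powers of $z$. Both integrands are nonnegative. Note that the rescaling $z\mapsto\lambda z$ replaces $\gamma(\tau)$ by $\lambda\gamma(\lambda\tau)$.

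1. The choice of the scale depends on $b$.

If $b>1$, put $\tau_0=\frac d{(m-1)(b-1)}$ and rescale so that $\gamma(\tau_0)=1$. This is possible because $F_1$ decreases from $1$ to $0$ on $[0,\infty)$.

If $b\leqslant1$, put $\tau_0=\infty$ and rescale so that $\gamma(\infty)=1$. This limit is finite because $\gamma'\leqslant\tau^{-2}$.

In both cases $z_*\leqslant\gamma(0)\leqslant1$. By the monotonicity of $\gamma$, the difference $\Delta=F_1-F_1^0$ satisfies
\[
\Delta\leqslant0\ \text{ on }(-1,0),\qquad\Delta\geqslant0\ \text{ on }(0,\tau_0),\qquad\Delta\leqslant0\ \text{ on }(\tau_0,\infty).
\]
The first of these inequalities and \eqref{eq:log2} with $l=m$ give
\begin{equation}\label{eq:a}
\int\log(1-z)\,dP_1\geqslant\int\log(1-z)\,dP_1^0 .
\end{equation}

Next we use \eqref{eq:log1} and the formula $z^{-1}=(m-1)\int_0^\infty(1+\tau z)^{-m}d\tau$. The integrals $\int\log z\,dP_1$ and $\int z^{-1}dP_2$ are finite, since $F_1\leqslant C\tau^{-b}$ and $F_2\leqslant C\tau^{-b-1}$ for $\tau>0$. As $F_2-F_2^0=\Delta+\frac\tau b\Delta'$, integration by parts yields
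\begin{multline}\label{eq:b}
\int\log z\,d(P_1-P_1^0)+\frac bd\int\frac1z\,d(P_2-P_2^0)\\
=\lim_{T\to\infty}\bigg\{\int_0^T\Big[\frac{(m-1)(b-1)}d-\frac1\tau\Big]\Delta(\tau)\,d\tau+\frac{m-1}d\,T\Delta(T)\bigg\}.
\end{multline}
By the choice of $\tau_0$, the integrand on the right is nonpositive. If $b>1$, the last term is nonpositive for $T>\tau_0$. If $b\leqslant1$, then $1-\gamma(T)\leqslant1/T$, whence
\[
0\leqslant\Delta(T)\leqslant T^{-b}-(1+T)^{-b},
\]
and the last term tends to zero. So the expression \eqref{eq:b} is nonpositive. Together with \eqref{eq:a} and $\int\xi\,dP_2^0=1$, this proves \eqref{eq:ent1}.

In the case of equality, \eqref{eq:a} is an equality, so $\Delta=0$ on $(-1,0)$. Then $z$ has the same moments under $P_1$ and $P_1^0$. Hence $P_1=P_1^0$, and likewise $P_2=P_2^0$ by \eqref{eq:ode}.

2. The left-hand side of \eqref{eq:ent2} is invariant under rescaling, so we may assume $\gamma(0)=1$. Then $z_*\leqslant1$, and \eqref{eq:ode} gives $F_2\leqslant F_2^0$ on the whole interval $(-1,\infty)$. By \eqref{eq:log1} and \eqref{eq:log2} with $l=m+1$, the means of $\log z$ and of $\log(1-z)$ under $P_3$ are at least their means under $P_3^0$. Using Jensen's inequality first, we obtain
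\[
\int\log f_3\,dP_3\geqslant\int\log f_3^0\,dP_3\geqslant\int\log f_3^0\,dP_3^0 .\qedhere
\]
\end{proof}

We will also need minimizers of one-dimensional quotients.

\begin{lemma}\label{lem:1d}
Let $a\in L_1(0,1)$ with $\inf a>0$, and let $\nu\neq0$ be a finite measure on $(0,1]$. Then the infimum of
\[
\Big(\int_0^1|\phi'|^pa\,dt\Big)^{1/p}\Big(\int|\phi|^qd\nu\Big)^{-1/q}
\]
over absolutely continuous $\phi$ with $\phi(0)=0$ is attained at a nondecreasing Lipschitz function.
\end{lemma}

\begin{proof}
A minimizer exists because $W^1_p(0,1)$ is compactly embedded in $\mathcal C[0,1]$. Replacing $\phi$ by $\int_0^t|\phi'|$, we make it nondecreasing. The Euler--Lagrange equation $a(\phi')^{p-1}=\lambda\int_{(t,1]}\phi^{q-1}d\nu$ shows that $\phi'$ is bounded.
\end{proof}

\subsection{Dependence on $p$}

Let $X$ be a Riemannian manifold, not necessarily complete or connected, and let $\mu$ be a measure on $X$ with continuous positive density. Let $\A$ be a class of nonnegative bounded locally Lipschitz functions $u$ with bounded gradient and $\mu(u>0)<\infty$. We assume that $\phi(u)\in\A$ whenever $u\in\A$ and $\phi\geqslant0$ is Lipschitz with $\phi(0)=0$. Functions with compact support form such a class (the Dirichlet case), and so do functions with bounded support in a cone (the Neumann case).

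Fix a real number $N>1$, which need not be the dimension of $X$. For $1\leqslant p<N$ put
\[
p^*=\frac{Np}{N-p},\qquad Q_p(u)=\frac{\|\nabla u\|_p}{\|u\|_{p^*}},\qquad S_p(X)=\inf_{u\in\A\setminus\{0\}}Q_p(u).
\]
Denote by $\bs_p$ this constant for the half-line with the measure $\rho^{N-1}d\rho$ and functions vanishing at infinity. By \cite{Bliss,Talenti},
\[
\bs_p=N^{1/p}\Big(\frac{N-p}{p-1}\Big)^{1/p'}\Big[\frac1{p'}\,B\Big(\frac N{p'},\frac Np\Big)\Big]^{1/N},\qquad \bs_1=\lim_{p\downarrow1}\bs_p=N^{1-1/N}.
\]
For $p>1$ it is attained at $U(\rho)=(1+\rho^{p'})^{-(N-p)/p}$. When $N=n$ we have $S_p(\mathbb R^n)=|\mathbb S^{n-1}|^{1/n}\bs_p$.

\begin{proposition}\label{prop:der}
Let $1<p<N$, and let $u\geqslant0$ be a nonzero function with $u\in L_{p^*}$ and $\nabla u\in L_p$. Assume that $Q_p(\Phi(u))\geqslant Q_p(u)$ for all Lipschitz $\Phi$ with $\Phi(0)=0$ and $\Phi(u)\neq0$. Then both norms in $Q_{\tilde p}(u)$ are finite for $\tilde p$ slightly less than $p$, and the right derivative of
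\[
\theta\mapsto\log\big(Q_{1/\theta}(u)/\bs_{1/\theta}\big)
\]
at $\theta=1/p$ belongs to $[-\infty,0]$.

If this derivative is zero, then, up to a constant factor, $u=U(\rho)$, where the function $\rho:X\to[0,\infty]$ satisfies
\[
|\nabla u|=C_1|U'(\rho)|\ \text{ a.e.},\qquad\mu(\rho<t)=C_2t^N\ \text{ for all }t>0.
\]
\end{proposition}

\begin{proof}
Take $q=p^*$, so that $m=N$. Put
\[
f_1=\frac{|\nabla u|^p}{\|\nabla u\|_p^p},\qquad f_2=\frac{u^q}{\|u\|_q^q},
\]
and let $P_i$ be the image of $f_i\mu$ under $u$. The gradient of $u$ vanishes a.e.\ on the preimage of a null set, so $P_1$ is absolutely continuous. By assumption, $P_1,P_2$ is an extremal pair.

By Lemma~\ref{lem:ode}, $u$ is bounded and $P_i(z<1/\tau)\leqslant2^mF_i(\tau)\leqslant C\tau^{-b}$, that is, $P_i(u<k)\leqslant Ck$. Hence $\int u^{-\varepsilon}dP_i<\infty$ for $0<\varepsilon<1$. In particular $u\in L_{q-\varepsilon}$. Moreover, for $\tilde p<p$ close to $p$ and $\varepsilon=q(p-\tilde p)/\tilde p$,
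\[
\int|\nabla u|^{\tilde p}d\mu\leqslant\Big(\int_{u>0}|\nabla u|^pu^{-\varepsilon}d\mu\Big)^{\tilde p/p}\Big(\int u^qd\mu\Big)^{1-\tilde p/p}<\infty .
\]

The right derivative of $\log\|g\|_{1/\theta}$ in $\theta$ equals $-\int f\log f\,d\mu$, where $f$ is $|g|^{1/\theta}$ normalized to have integral one. The exponents $1/p$ and $1/p^*$ differ by a constant. So the right derivative of $\log Q_{1/\theta}(u)$ is
\[
-\int f_1\log f_1\,d\mu+\int f_2\log f_2\,d\mu=-K-q\int\log u\;d(P_1-P_2),
\]
where $K=\int f_1\log(f_1/f_2)\,d\mu\in[0,\infty]$. The first assertion of Lemma~\ref{lem:ode} gives $\int\log u\,d(P_1-P_2)=-1$. Thus the derivative equals $q-K$.

For the function $U$ on the half-line we have $z=(1+\rho^{p'})^{-1}$, and a direct computation gives $P_i=P_i^0$ and $f_1=\xi f_2$. Hence $K=K_0$ in this case. The quotient $Q_{1/\theta}(U)$ is smooth near $\theta=1/p$. It majorizes $\bs_{1/\theta}$ and coincides with it at $\theta=1/p$. So the derivative of $\log\bs_{1/\theta}$ at this point is $q-K_0$.

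It remains to compare $K$ with $K_0$. Multiply $u$ by a constant so that \eqref{eq:ent1} holds. Integrating the pointwise inequality $f_1\log\frac{f_1}{\xi f_2}\geqslant f_1-\xi f_2$, we get
\[
K\geqslant\int\log\xi\,dP_1+1-\int\xi\,dP_2\geqslant K_0 .
\]
If $K=K_0$, then $f_1=\xi f_2$ a.e.\ and $P_2=P_2^0$. In terms of $\rho=U^{-1}(u)$ these are the two stated relations.
\end{proof}

The following theorem is our main result.

\begin{theorem}\label{th:p}
The function $p\mapsto S_p(X)/\bs_p$ is nondecreasing on $[1,N)$.
\end{theorem}

\begin{proof}
Let $1\leqslant p_1<p_2<N$. We may assume that $S:=S_{p_1}(X)>0$. Fix $v\in\A\setminus\{0\}$ with $v\leqslant1$. We have to show that $S/\bs_{p_1}\leqslant Q_{p_2}(v)/\bs_{p_2}$.

We first pass to a problem which has minimizers. For $\delta>0$ let $\widetilde X$ be the disjoint union of $\{v>0\}$ and the interval $(0,1)$. On the interval we take the measure $\delta\,dt$, set $v(t)=t$, and choose the metric so that $|\nabla v|=L:=S\delta^{-1/N}$. The total measure $M$ of $\widetilde X$ is finite. Let $s(p)$ be the infimum of $Q_p(\phi(v))$ on $\widetilde X$ over Lipschitz $\phi$ with $\phi(0)=0$.

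On the interval we have
\[
\delta L^{p_1}\int_0^1|\phi'|^{p_1}dt\geqslant S^{p_1}\delta^{p_1/p_1^*}\|\phi\|_\infty^{p_1}\geqslant S^{p_1}\Big(\delta\int_0^1|\phi|^{p_1^*}dt\Big)^{p_1/p_1^*}.
\]
Adding the Sobolev inequality for $|\phi(v)|$ on $X$ and using $p_1/p_1^*<1$, we obtain $s(p_1)\geqslant S$. On the other hand, $\delta L^{p_2}\to0$ as $\delta\to0$, so the choice $\phi(t)=t$ gives $s(p_2)\leqslant Q_{p_2}(v)+o(1)$. It is therefore enough to prove, for fixed $\delta$, that
\[
f(\theta)=\log\big(s(1/\theta)/\bs_{1/\theta}\big)
\]
satisfies $f(1/p_1)\leqslant f(1/p_2)$.

For $p>1$ the problem defining $s(p)$ has the form considered in Lemma~\ref{lem:1d}. Indeed, $\nu$ and $a\,dt$ are the images under $v$ of the measures $\mu$ and $|\nabla v|^p\mu$ on $\widetilde X$, and $a\geqslant\delta L^p$. Let $\phi$ be a Lipschitz minimizer. Then $u=\phi(v)$ satisfies the assumptions of Proposition~\ref{prop:der} on $\widetilde X$, and $s(\tilde p)\leqslant Q_{\tilde p}(u)$ with equality at $\tilde p=p$. Hence the upper right Dini derivative of $f$ is nonpositive on $[1/p_2,1/p_1)$.

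Next, let $p_1\leqslant p_0<p\leqslant p_2$, and let $u=\phi(v)$ with $\|\nabla u\|_p=1$. Then $\|u\|_\infty\leqslant C$, with $C$ independent of $p$ and $\phi$. By the H\"older inequality,
\[
\|u\|_{p^*}^{p^*}\leqslant C^{p^*-p_0^*}\|u\|_{p_0^*}^{p_0^*}\leqslant C^{p^*-p_0^*}\Big(\frac{M^{1/p_0-1/p}}{s(p_0)}\Big)^{p_0^*}.
\]
So $\liminf_{p\downarrow p_0}s(p)\geqslant s(p_0)$, which means that $f$ is lower semicontinuous from the left.

These two properties imply that $f$ is nonincreasing. Indeed, for $\varepsilon>0$ the supremum of the set of $\theta\in[1/p_2,1/p_1]$ with $f(\theta)\leqslant f(1/p_2)+\varepsilon(\theta-1/p_2)$ belongs to this set by the second property, and equals $1/p_1$ by the first.
\end{proof}

Here is a first consequence.

\begin{corollary}\label{cor:lcf}
Let $X$ be a simply connected, locally conformally flat manifold of dimension $n\geqslant3$ with nonpositive scalar curvature. Then for $2\leqslant p<n$
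\[
\|\nabla u\|_p\geqslant S_p(\mathbb R^n)\,\|u\|_{\frac{np}{n-p}},\qquad u\in\mathcal C_0^\infty(X).
\]
\end{corollary}

\begin{proof}
The developing map is a conformal immersion of $X$ into $\mathbb S^n$. By \cite[Proposition~2.2]{SY}, the Yamabe constant of a manifold admitting such an immersion, taken over compactly supported functions, equals that of $\mathbb S^n$. Since the scalar curvature is nonpositive, this gives the case $p=2$. Now apply Theorem~\ref{th:p}.
\end{proof}

\begin{remark}
Corollary~\ref{cor:lcf} cannot be derived from the isoperimetric inequality. The Schwarzschild metric $(1+r^{2-n})^{4/(n-2)}|dx|^2$ on $\mathbb R^n\setminus\{0\}$ satisfies its assumptions. For large $R$, the perimeter and the volume of $\{1<r<R\}$ equal those of the Euclidean ball of radius $R$ multiplied, respectively, by
\[
1+\Big(\frac{2(n-1)}{n-2}+o(1)\Big)R^{2-n}\qquad\text{and}\qquad1+\Big(\frac{n^2}{n-2}+o(1)\Big)R^{2-n}.
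\]
So the Euclidean inequality fails for $p=1$. In particular, the monotonicity in Theorem~\ref{th:p} cannot be reversed.
\end{remark}

\subsection{Dependence on the Lorentz exponent}

Now fix $1<p<N$. For $p<q<\infty$ define
\[
\|u\|_{p^*,q}=\Big(q\int_0^\infty\mu(u>k)^{q/p^*}k^{q-1}dk\Big)^{1/q},\qquad S_{p,q}(X)=\inf_{u\in\A\setminus\{0\}}\frac{\|\nabla u\|_p}{\|u\|_{p^*,q}},
\]
so that $S_{p,p^*}(X)=S_p(X)$. Let $\bs_{p,q}$ be the same constant for nonincreasing functions on the half-line with the measure $\rho^{N-1}d\rho$. By \cite{Bliss} it is a smooth function of $q$, and it is attained at
\[
U_q(\rho)=\Big(1+\rho^{\frac{N-p}{b(p-1)}}\Big)^{-b},\qquad b=\frac p{q-p}.
\]

\begin{theorem}\label{th:q}
The function $q\mapsto S_{p,q}(X)/\bs_{p,q}$ is nonincreasing on $(p,\infty)$.
\end{theorem}

\begin{proof}
Fix $v\in\A\setminus\{0\}$ with $v\leqslant1$, and $\delta>0$. Let $a-\delta$ be the density of the image of $|\nabla v|^p\mu$ under $v$. Define $\nu_q$ by $\nu_q((t,1])=\mu(v>t)^{q/p^*}$, and let $s(q)$ be the minimum in Lemma~\ref{lem:1d} for these data. For nondecreasing Lipschitz $\phi$ with $\phi(0)=0$ we have $\int\phi^qd\nu_q=\|\phi(v)\|_{p^*,q}^q$. Hence
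\[
S_{p,q}(X)\leqslant s(q)\leqslant\frac{(\|\nabla v\|_p^p+\delta)^{1/p}}{\|v\|_{p^*,q}},
\]
and it suffices to show that $s(q)/\bs_{p,q}$ is nonincreasing.

This function is continuous, because $\nu_q$ is weakly continuous in $q$ and the set $\{\phi:\phi(0)=0,\ \int|\phi'|^pa\,dt\leqslant1\}$ is relatively compact in $\mathcal C[0,1]$. We check that its upper right Dini derivative is nonpositive.

Let $\phi$ be a nondecreasing Lipschitz minimizer for $s(q)$. The normalized images of $(\phi')^pa\,dt$ and $\phi^q\nu_q$ under $\phi$ form an extremal pair. Put
\[
u=\phi(v),\qquad g(k)=k\,\mu(u>k)^{1/p^*},\qquad P_3=f_3\frac{dk}k,
\]
where $f_3$ is the multiple of $g^q$ for which $P_3$ is a probability measure. For the increasing function $\Phi$ in \eqref{eq:Phi},
\[
F_2(\tau)=\frac{\|\Phi(u)\|_{p^*,q}^q}{\|u\|_{p^*,q}^q}=\int\Big(\frac{\Phi(k)}k\Big)^{q-1}\Phi'(k)\,dP_3=\int(1+\tau z)^{-m-1}dP_3 .
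\]
So \eqref{eq:ent2} holds.

For every $\tilde q$ we have $\|u\|_{p^*,\tilde q}=\tilde q^{1/\tilde q}\|g\|_{L_{\tilde q}(dk/k)}$. The derivative of $\log\|g\|_{L_{\tilde q}(dk/k)}$ at $\tilde q=q$ equals $q^{-2}\int f_3\log f_3\frac{dk}k$.

The same computation applies to $U_q$, for which $f_3=f_3^0$. The quotient of $U_q$ with exponent $\tilde q$ touches $\bs_{p,\tilde q}$ from above at $\tilde q=q$, so the two have the same derivative there. Using $\phi$ as a test function for $s(\tilde q)$, we conclude that the upper right Dini derivative of $\log(s(q)/\bs_{p,q})$ is at most
\[
q^{-2}\Big(\int f_3^0\log f_3^0\,\frac{dk}k-\int f_3\log f_3\,\frac{dk}k\Big)\leqslant0 .\qedhere
\]
\end{proof}

\section{Attainability of the exact constant}

From now on $\A$ is the class of nonnegative Lipschitz functions on $\Sigma_D$ vanishing near the vertex and near infinity. For $\sigma<1$ the infimum \eqref{eq:HS} is attained \cite[Theorem~1]{NR}. So in this section we take $\sigma=1$ and $N=n$, and we assume that $\partial D$ is nonempty and of class $\mathcal C^1$. Write
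\[
S(p)=S(p,1),\qquad S_+(p)=\omega^{1/n}\bs_p .
\]
Here $S_+(p)$ is the constant of the half-space, while $S_{\rad}(p,1)=|D|^{1/n}\bs_p$. Concentration at a boundary point shows that $S(p)\leqslant S_+(p)$. By \cite[Theorem~2]{NR}, the constant $S(p)$ is attained if $S(p)<S_+(p)$.

The next statement is proved in the Appendix.

\begin{proposition}\label{prop:cap}
If $\partial D\in\mathcal C^2$ and $|D|>\omega$, then $S(p)=S_+(p)$ for all $p<n$ sufficiently close to $n$.
\end{proposition}

\begin{theorem}\label{th:att}
1. If $|D|\leqslant\omega$, then $S(p)$ is attained for all $1<p<n$.

2. If $|D|>\omega$, there is $p_D\in[1,n]$ with the following properties. For $1<p<p_D$ we have $S(p)<S_+(p)$, and $S(p)$ is attained, only at non-radial functions. For $p_D<p<n$ we have $S(p)=S_+(p)$, and $S(p)$ is not attained. If $\partial D\in\mathcal C^2$, then $p_D<n$.
\end{theorem}

\begin{proof}
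1. We have $S(p)\leqslant S_{\rad}(p,1)\leqslant S_+(p)$. So either $S(p)<S_+(p)$, or $w$ is a minimizer.

2. Let $p_D$ be the infimum of those $p\in(1,n)$ for which $S(p)=S_+(p)$, and let $p_D=n$ if there are none. For $p<p_D$ the constant is attained, and $S(p)<S_+(p)<S_{\rad}(p,1)$. By Theorem~\ref{th:p} we have $S(p)=S_+(p)$ for all $p>p_D$. The last assertion follows from Proposition~\ref{prop:cap}.

Suppose that $p>p_D$ and that $u\geqslant0$ is a minimizer. Proposition~\ref{prop:der} applies to $u$. For $\tilde p$ slightly less than $p$ we have $u\in\mathcal D_{\tilde p}(\Sigma_D)$, and hence
\[
Q_{\tilde p}(u)/\bs_{\tilde p}\geqslant\omega^{1/n}=Q_p(u)/\bs_p .
\]
So the derivative in that proposition is zero, and we may assume $u=U(\rho)$.

After a dilation we have $C_1=1$. Then $Q_p(u)=(nC_2)^{1/n}\bs_p$, so that
\[
|\{\rho<t\}|=\omega t^n/n .
\]
For each $T>1$ the truncation of $\rho$ at the levels $1$ and $T$ is a Lipschitz function of $u$, and its gradient is at most $1$ a.e. Hence $\max(\rho,1)$ is finite and $1$-Lipschitz in the intrinsic metric of $\Sigma_D$. It follows that $\rho(x)\leqslant|x|+C$, and so $|\{\rho<t\}|\geqslant|D|(t-C)^n/n$ for large $t$. This contradicts $|D|>\omega$.
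\end{proof}

\begin{remark}
For $\partial D\in\mathcal C^2$, the condition $|D|\leqslant|\mathbb S^{n-1}_+|$ is thus necessary and sufficient for attainability at all exponents.

Suppose that $|D|>\omega$ and that $\partial D\in\mathcal C^2$ has a point of positive mean curvature. Then $S(p)<S_+(p)$ for $p\leqslant\frac{n+1}2$ by \cite[Lemma~1]{NR}, which rests on \cite{DN}. This inequality is an open condition on $p$, so $\frac{n+1}2<p_D<n$. Hence the upper restriction on $p$ in that lemma cannot be dropped.

If the complement of $\Sigma_D$ is convex and $|D|>\omega$, then $p_D=1$ by the isoperimetric inequality of \cite{CGR}.
\end{remark}

\section{Symmetry breaking}

Let $D$ again be any domain with strictly Lipschitz boundary, and let $0<\sigma\leqslant1$. Consider the ratio
\[
\R(p,\sigma)=\frac{S(p,\sigma)}{S_{\rad}(p,\sigma)}\in(0,1].
\]
The function $w$ is a minimizer exactly when $\R(p,\sigma)=1$.

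We use the change of variables familiar from \cite{DEL,FLZ}:
\[
N=\frac n\sigma,\qquad\beta=\frac{n-p}{N-p},\qquad\rho=r^\beta .
\]
Let $X_{N,\beta}$ be the manifold $(0,\infty)\times D$ with the metric $d\rho^2+\beta^2\rho^2g_{\mathbb S^{n-1}}$ and the measure $d\mu=\rho^{N-1}d\rho\,d\theta$. Denote its gradient by $\nabla_\beta$. Then $q=\frac{Np}{N-p}$, and
\[
\int_{\Sigma_D}|\nabla u|^pdx=\beta^{p-1}\int|\nabla_\beta u|^pd\mu,\qquad\int_{\Sigma_D}|r^{\sigma-1}u|^qdx=\beta^{-1}\int|u|^qd\mu .
\]
Consequently,
\begin{equation}\label{eq:R}
\R(p,\sigma)=\frac{S_p(X_{N,\beta})}{|D|^{1/N}\bs_p}.
\end{equation}

\begin{theorem}\label{th:sym}
The ratio $\R(p,\sigma)$ is nondecreasing in $p$ and nonincreasing in $\sigma$. There is a nondecreasing right-continuous function $\sigma_D:(1,n)\to[0,1]$ such that:

1. The function $w$ is a minimizer in \eqref{eq:HS} if and only if $\sigma\leqslant\sigma_D(p)$.

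2. If $\sigma<\sigma_D(p)$, every minimizer has the form $Cw(\lambda r)$.

3. If $\sigma_D(p)<\sigma<1$, minimizers exist and all of them are non-radial.
\end{theorem}

\begin{proof}
Fix $\sigma$, and hence $N$. If $p_1<p_2$, the corresponding parameters satisfy $\beta_2\leqslant\beta_1$, so $|\nabla_{\beta_2}u|\geqslant|\nabla_{\beta_1}u|$. By Theorem~\ref{th:p},
\[
\frac{S_{p_2}(X_{N,\beta_2})}{\bs_{p_2}}\geqslant\frac{S_{p_2}(X_{N,\beta_1})}{\bs_{p_2}}\geqslant\frac{S_{p_1}(X_{N,\beta_1})}{\bs_{p_1}}.
\]
In view of \eqref{eq:R}, $\R$ is nondecreasing in $p$.

Now fix $p$, and let $\sigma_1<\sigma_2$, with exponents $q_1<q_2$. We work on the manifold $X=X_{N,\beta}$ associated with $(p,\sigma_2)$, for which $p^*=q_2$. The measure $r^{(\sigma_1-1)q_1}dx$ is a constant multiple of $\rho^{N(q_1/q_2-1)}d\mu$, and this weight is strictly decreasing in $\rho$. Therefore
\[
\int_Er^{(\sigma_1-1)q_1}dx\leqslant C\mu(E)^{q_1/q_2}
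\]
for sets $E$ of finite measure, where $C$ is such that equality holds precisely for the sectors $\{\rho<t\}$, up to null sets. Apply this to the superlevel sets of $u\geqslant0$. We get, with a constant $C_*$ independent of $u$,
\begin{equation}\label{eq:HL}
\frac{\|\nabla u\|_{p,\Sigma_D}}{\|r^{\sigma_1-1}u\|_{q_1,\Sigma_D}}\geqslant C_*\frac{\|\nabla_\beta u\|_p}{\|u\|_{q_2,q_1}},
\end{equation}
with equality if and only if $u$ is radial and nonincreasing. In particular, $S_{\rad}(p,\sigma_1)=C_*|D|^{1/N}\bs_{p,q_1}$. Theorem~\ref{th:q} now gives
\begin{equation}\label{eq:chain}
\R(p,\sigma_1)\geqslant\frac{S_{p,q_1}(X)}{|D|^{1/N}\bs_{p,q_1}}\geqslant\frac{S_{p,q_2}(X)}{|D|^{1/N}\bs_{p,q_2}}=\R(p,\sigma_2).
\end{equation}

Let $\sigma_D(p)$ be the supremum of those $\sigma$ for which $\R(p,\sigma)=1$, and let $\sigma_D(p)=0$ if there are none. The function $\R$ is an infimum of continuous functions, so the set $\{\R=1\}$ is relatively closed. Together with the two monotonicity properties, this gives assertion~1 and the stated properties of $\sigma_D$. Assertion~3 follows from assertion~1 and \cite[Theorem~1]{NR}.

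Finally, let $u$ be a minimizer for some $\sigma_1<\sigma_2=\sigma_D(p)$. By \eqref{eq:chain}, the right-hand side of \eqref{eq:HL} is at least $S_{\rad}(p,\sigma_1)$ on $\A$. By density and Fatou's lemma the same is true for $|u|$. Thus $|u|$ gives equality in \eqref{eq:HL} and is radial. By the theorem of Bliss, $|u|=Cw(\lambda r)$. This function has no zeros, so $u$ does not change sign.
\end{proof}

\begin{remark}
In our notation, the instability condition of \cite{NR} reads $\lambda_1(D)<\beta^2(N-1)$. It gives an upper bound for $\sigma_D(p)$.

For $n\geqslant3$ a lower bound of the same form follows from known results. Let $I$ be the isoperimetric profile of $\mathbb S^{n-1}$ with normalized measure. Let $\iota>0$ be the largest constant such that
\[
\operatorname{Per}(E;D)/|D|\geqslant\iota\,I(|E|/|D|)\qquad\text{for all }E\subset D .
\]
Given a set in $X_{N,\beta}$, replace each slice $\rho=\mathrm{const}$ by a spherical cap of the same normalized measure, as in the comparison argument of Ros \cite{Ros}. The result is a set in the cone over the whole sphere with parameter $\beta/\iota$. It has the same normalized volume and no larger normalized perimeter.

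By \cite[Theorem~1.2]{FLZ}, centered balls are isoperimetric in that cone if $N>n$ and $(\beta/\iota)^2(N-1)\leqslant n-1$. Hence $\R(p,\sigma)=1$ whenever $\sigma<1$ and $\beta^2(N-1)\leqslant(n-1)\iota^2$. In particular, $\sigma_D(p)>0$, and $\sigma_D(p)\to1$ as $p\to n$.
\end{remark}

\begin{remark}
For $D=\mathbb S^{n-1}$ and $N>n$, the theorem of \cite{DEL} states that $S_2(X_{N,\beta})$ is attained at a radial function when $\beta^2(N-1)\leqslant n-1$. Theorem~\ref{th:p} carries this over to all $2\leqslant p<N$. So for $p\geqslant2$ the exact constants found in \cite{FLZ} also follow from the case $p=2$.
\end{remark}

\section*{Appendix}

Here we prove Proposition~\ref{prop:cap}. The passage from isoperimetric to capacitary inequalities, and from these to Sobolev inequalities, is due to Maz'ya \cite{Mazya}. Estimates like the one in Step~1 were used by Cianchi \cite{Cianchi} for $p=n$.

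Throughout, $p$ is close to $n$, and the constants $C$, $c$ do not depend on $p$. Put
\[
\kappa=\frac{n-p}{p-1},\qquad\ell=\frac n{n-p},\qquad\vartheta=\Big(\frac\omega{|D|}\Big)^{\frac1{n-1}}<1,
\]
\[
G(s)=\int_s^\infty(\omega t^{n-1})^{1-p'}dt=\frac{\omega^{1-p'}}\kappa\,s^{-\kappa}.
\]
For $h>0$ let $V(h)=\omega s^n/n$, where $s$ is determined by $G(s)=h^{p'}$. Then $V(h)=V(1)h^{-p\ell}$. We will show that the isocapacitary inequality of the half-space holds in $\Sigma_D$:
\begin{equation}\label{eq:cap}
|\{u\geqslant h\}|\leqslant V(h)\,\|\nabla u\|_p^{p\ell},\qquad u\in\A,\ h>0 .
\end{equation}

We use two standard estimates. First, suppose that the superlevel sets of $u$ in a domain $\Omega$, at levels between $h_0$ and $h$, have relative perimeter at least $J(\text{volume})$. Then the coarea formula and the H\"older inequality give
\begin{equation}\label{eq:maz}
h-h_0\leqslant\Big(\int_{\Omega\cap\{u>h_0\}}|\nabla u|^pdx\Big)^{1/p}\Big(\int_{|\Omega\cap\{u\geqslant h\}|}^{|\Omega\cap\{u>h_0\}|}J(t)^{-p'}dt\Big)^{1/p'}.
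\end{equation}
With $\Omega=\Sigma_D$, $h_0=0$ and $J(t)=ct^{1-1/n}$, this gives the rough bound
\begin{equation}\label{eq:rough}
|\{u\geqslant h\}|\leqslant V(h)\big(C\|\nabla u\|_p^p\big)^\ell .
\end{equation}
Second, let $\bar u(R)$ be the mean of $u$ over $\Sigma_D\cap\{r=R\}$. Integration along rays gives
\begin{equation}\label{eq:mean}
\bar u(R)\leqslant\Big(\int_{\Sigma_D\cap\{r>R\}}|\nabla u|^pdx\Big)^{1/p}\big(\vartheta G(R)\big)^{1/p'}.
\end{equation}

\underline{Step 1.} We claim that for every $R>0$
\begin{equation}\label{eq:one}
|\{u\geqslant h\}\cap\{R<r<4R\}|\leqslant V(h)\,\|\nabla u\|_p^{p\ell}.
\end{equation}
By scaling we may assume $R=1$ and $\|\nabla u\|_p=1$. Fix a connected $\mathcal C^2$ domain $\Omega$ such that
\[
\Sigma_D\cap\{1<r<4\}\subset\Omega\subset\Omega':=\Sigma_D\cap\{1/2<r<8\}.
\]

Let $E\subset\Omega$ with $|E|=\omega t^n/n\leqslant|\Omega|/2$. Take a partition of unity at a small scale $\delta$, flatten the boundary, and apply the sharp $L_1$ Sobolev inequality of the half-space to each piece of $\chi_E$. Summation gives
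\[
\omega t^{n-1}\leqslant(1+C\delta)\big(\operatorname{Per}(E;\Omega)+C|E|/\delta\big).
\]
For small $t$ we choose $\delta=t^{1/2}$, and for other $t$ we use the relative isoperimetric inequality. In both cases
\begin{equation}\label{eq:iso}
\operatorname{Per}(E;\Omega)\geqslant\omega t^{n-1}(1+Ct^{1/2})^{-1}.
\end{equation}

Let $h_0$ be a median of $u$ in $\Omega$, and write $|\Omega\cap\{u\geqslant h\}|=\omega s^n/n$. We may assume $s>0$. Let $e_1$, $e_2$, $e_3$ be the integrals of $|\nabla u|^p$ over the disjoint sets
\[
\Omega\cap\{u>h_0\},\qquad\Omega'\cap\{u<h_0\},\qquad\Sigma_D\cap\{r>8\}.
\]
For $\kappa\leqslant1/4$, inequalities \eqref{eq:maz} and \eqref{eq:iso} give
\[
h-h_0\leqslant e_1^{1/p}\big(G(s)-G(1)+C\big)^{1/p'}.
\]
If $h\leqslant h_0$ this is trivial, since $s\leqslant C$ and so the bracket is nonnegative for a suitable $C$.

The Poincar\'e and trace inequalities for $\min(u,h_0)$ in $\Omega'$ give $h_0\leqslant\bar u(8)+Ce_2^{1/p}$. By \eqref{eq:mean}, $\bar u(8)\leqslant e_3^{1/p}(\vartheta G(1))^{1/p'}$. Adding these three estimates and using the H\"older inequality with $e_1+e_2+e_3\leqslant1$, we obtain
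\[
h^{p'}\leqslant G(s)-(1-\vartheta)G(1)+C .
\]
Since $G(1)\to\infty$ as $p\to n$, we get $h^{p'}\leqslant G(s)$. This proves \eqref{eq:one}.

\underline{Step 2.} Let $\|\nabla u\|_p=1$. Define $R_0$ by $G(R_0)=\vartheta^{-1/2}h^{p'}$. For each $j\geqslant0$ choose $r_j\in(2^jR_0,2^{j+1}R_0)$ such that
\[
r_j^n\int_D|\nabla u(r_j\theta)|^pd\theta\leqslant C .
\]
Since $p$ is close to $n$, Morrey's inequality applies on $D$. It bounds the oscillation of $u$ on $\Sigma_D\cap\{r=r_j\}$ by $Cr_j^{-(n-p)/p}\leqslant C(\kappa G(r_j))^{1/p'}$. Together with \eqref{eq:mean}, this shows that on all these spheres
\[
u\leqslant\big(\vartheta^{1/p'}+C\kappa^{1/p'}\big)G(R_0)^{1/p'}\leqslant h_1:=(1-c)h .
\]

The spheres cut $\Sigma_D$ into the pieces $\Sigma_0=\{r<r_0\}$ and $\Sigma_j=\{r_{j-1}<r<r_j\}$, $j\geqslant1$. Put
\[
v_j=(u-h_1)_+\chi_{\Sigma_j}\in\A,\qquad\eta_j=\|\nabla v_j\|_p^p,\qquad x_j=\frac{|\Sigma_j\cap\{u\geqslant h\}|}{V(h)} .
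\]
Only finitely many $v_j$ are nonzero. Applying \eqref{eq:rough} to $v_j$ at the level $h-h_1$, and \eqref{eq:one} to $u-\sum_{i\neq j}v_i$, we find
\[
x_j\leqslant\min\Big\{C\eta_j,\ 1-\sum_{i\neq j}\eta_i\Big\}^\ell,\qquad j\geqslant1 .
\]
Moreover, $|\Sigma_0|\leqslant C\vartheta^{n/(2\kappa)}V(h)$ by the choice of $R_0$. Hence $x_0\leqslant\min\{C\eta_0,\,1-c\}^\ell$.

Choose $k\geqslant1$ for which $\eta_k$ is the largest of the $\eta_j$ with $j\geqslant1$. For $j\geqslant1$, $j\neq k$, the minimum above is at most $\min\{C\eta_j,1-\eta_j\}\leqslant\frac C{C+1}$. So for all $j\neq k$, including $j=0$,
\[
x_j\leqslant C\eta_j(1-c)^{\ell-1}\leqslant\eta_j
\]
once $\ell$ is large. Since $x_k\leqslant1-\sum_{j\neq k}\eta_j$, we get $\sum_jx_j\leqslant1$. This is \eqref{eq:cap}.

\underline{Step 3.} Let $v\in\A$ with $v\leqslant1$, and let $\delta>0$. Let $a-\delta$ be the density of the image of $|\nabla v|^pdx$ under $v$, and put $\psi(t)=\int_0^ta^{1-p'}$. The function $u=\psi(\min(v,t))$ belongs to $\A$ and satisfies $\|\nabla u\|_p^p\leqslant\psi(t)$. By \eqref{eq:cap},
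\[
|\{v\geqslant t\}|\leqslant V\big(\psi(t)^{1/p'}\big)=\big|\{x\in\mathbb R^n_+:G(|x|)\geqslant\psi(t)\}\big|,\qquad0<t\leqslant1 .
\]
Consider the radial function $W(x)=\psi^{-1}\big(\min\{G(|x|),\psi(1)\}\big)$ on the half-space. The last inequality gives $\|W\|_{p^*}\geqslant\|v\|_{p^*}$, and a change of variables gives
\[
\|\nabla W\|_p^p=\int_0^1a\,dt=\|\nabla v\|_p^p+\delta .
\]
Applying the inequality of Bliss to $W$ and letting $\delta\to0$, we obtain $Q_p(v)\geqslant S_+(p)$. \qed

\end{document}
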